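\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OK}{{\mathcal O}_{\K}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cR}{{\mathcal R}}

\begin{document}

\title{Linear independence of values of $G$-functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(z)=\sum_{k\ge0}A_kz^k$ be a non-polynomial $G$-function with coefficients in a number field $\K$, and let $\alpha\in\K^*$ lie in its open disk of convergence. Fischler and Rivoal proved that the numbers $\sum_k A_k\alpha^{k+n}/(k+n)^s$, with $n\ge1$ and $0\le s\le S$, span a $\K$-vector space of dimension between $\frac{1+o(1)}{[\K:\Q]C(F)}\log S$ and $\ell_0S+\mu$. We give a short proof of this theorem, which needs no saddle point method, no zero estimate, and neither Nesterenko's nor Siegel's criterion. Our linear forms are series in which a single term outweighs all the others, and we conclude by counting their integer combinations. The proof also shows that one can take $C(F)=q+\log 2$, where $q$ is the common denominator of the exponents at infinity of the minimal differential equation of $F$.
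\end{abstract}

\section{Introduction}

We view $\Qbar$ as a subfield of $\C$. The \emph{house} of an algebraic number is the largest modulus of its conjugates. Following Siegel~\cite{siegel}, a series $F(z)=\sum_{k\ge0}A_kz^k\in\Qbar[[z]]$ is called a $G$-function when, for some $C>0$ and all $k\ge 0$:

1. the house of $A_k$ is at most $C^{k+1}$;

2. $A_0,\dots,A_k$ have a common denominator not exceeding $C^{k+1}$;

3. $F$ is annihilated by a non-zero element of $\Qbar[z,\frac d{dz}]$.

\noindent These series form a ring which is stable under differentiation. It contains $(1-\zeta z)^\sigma$ for $\zeta\in\Qbar$ and $\sigma\in\Q$, the polylogarithms $\Li_s(z)=\sum_{k\ge1}z^k/k^s$, and the series ${}_{p+1}F_p$ with rational parameters.

\medskip

The classical theorems on values of $G$-functions, such as those of Bombieri~\cite{bombieri} and the Chudnovskys~\cite{chud}, require the point to be very close to $0$. Another line of work, going back to Ball and Rivoal~\cite{BR}, fixes the point and lets the number of functions grow. For polylogarithms it gives the following.

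\begin{theo}[Rivoal~\cite{rivoal} for real $\alpha$, Marcovecchio~\cite{marco}]\label{th:polylog}
For $\alpha\in\Qbar$ with $0<|\alpha|<1$, at least $\frac{1+o(1)}{[\Q(\alpha):\Q](1+\log2)}\log S$ of the numbers $1,\Li_1(\alpha),\dots,\Li_S(\alpha)$ are linearly independent over $\Q(\alpha)$.
\end{theo}

Fischler~\cite{fischler} has since reached the order $\sqrt{S/\log S}$ in this case, and Mistiaen~\cite{mistiaen} has done so for polylogarithms with periodic coefficients. For a general $G$-function the best order we know of is $\log S$, due to Fischler and Rivoal~\cite{FR}. Their theorem is the subject of this paper.

\medskip

Let $F$ be a $G$-function with coefficients in a number field $\K$ and radius of convergence $R$. Put
$$
F_n^{[s]}(z)=\sum_{k=0}^\infty\frac{A_k}{(k+n)^s}z^{k+n}\qquad(n\ge1,\ s\in\Z).
$$
For $\alpha\in\K$ with $0<|\alpha|<R$, write $\Phi_{\alpha,S}$ for the $\K$-span of the $F_n^{[s]}(\alpha)$ with $n\ge1$ and $0\le s\le S$.

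Let $L=\sum_{j=0}^\mu P_j(z)(\frac d{dz})^j\in\Qbar[z,\frac d{dz}]$ be a non-zero operator of least order $\mu$ annihilating $F$. It is fuchsian with rational exponents (Theorem~\ref{th:ack} below). Put $\delta=\deg P_\mu$, $\omega={\rm ord}_0P_\mu$ and $\ell=\delta-\omega$. Let $\ell_0$ be the largest among $\ell$ and the integer exponents of $L$ at $\infty$. Finally, let $q$ be the least common denominator of all the exponents of $L$ at $\infty$.

\begin{theo}\label{th:main}
Suppose that $F$ is not a polynomial, and put $C(F)=q+\log2$. Then for every $\alpha\in\K$ with $0<|\alpha|<R$,
\begin{equation}\label{eq:main}
\frac{1+o(1)}{[\K:\Q]\,C(F)}\log S\le\dim_\K\Phi_{\alpha,S}\le\ell_0S+\mu .
\end{equation}
Here $o(1)$ refers to $S\to+\infty$, and the upper bound is valid for every $S\ge0$.
\end{theo}

With an effective but unspecified constant $C(F)$, this is \cite[Theorem~3]{FR}. Lepetit~\cite{lepetit} computed an admissible constant, which involves the arithmetic size of $F$ and several invariants of $L$. The value $q+\log2$ seems to be new. It makes \cite[Corollary~1]{FR} explicit, as follows.

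\begin{coro}\label{coro}
Let $a_1,\dots,a_{p+1},b_1,\dots,b_p$ be rational numbers, with $a_i\notin\Z\setminus\{1\}$ and $b_j\notin\Z_{\le0}$, and let $q'$ be a common denominator of the $a_i$. For $\alpha\in\Qbar$ with $0<|\alpha|<1$, the numbers
$$
\sum_{k=0}^\infty\frac{(a_1)_k\cdots(a_{p+1})_k}{k!\,(b_1)_k\cdots(b_p)_k}\,\frac{\alpha^k}{(k+1)^s},\qquad0\le s\le S,
$$
span a $\Q(\alpha)$-vector space of dimension at least $\frac{1+o(1)}{[\Q(\alpha):\Q](q'+\log2)}\log S$.
\end{coro}

We know of two earlier proofs of the lower bound in \eqref{eq:main}. Both start from the series
\begin{equation}\label{eq:old}
n!^{S-r}\sum_{k=0}^\infty\frac{k(k-1)\cdots(k-rn+1)}{(k+1)^S\cdots(k+n+1)^S}A_k\alpha^k ,
\end{equation}
and their main difficulty is that its terms may cancel. In~\cite{FR}, which Lepetit~\cite{lepetit} follows, the series is evaluated by singularity analysis and the saddle point method. Linear forms in logarithms separate the contributions of the singularities, and an extension of Nesterenko's criterion~\cite{nest} ends the proof. In~\cite{FR2}, Fischler and Rivoal prove instead a generalization of Shidlovsky's lemma and apply Siegel's criterion. That method also reaches points outside the disk of convergence, which we do not consider.

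\medskip

Our strategy is to change the series so that cancellation cannot occur. We replace the numerator in \eqref{eq:old} by a polynomial vanishing at all the integers of $[0,m+rn]$ \emph{except one}, namely $m$. The rest of the summand decreases so fast that, for suitable $m$, the series is equivalent to its term of index $m$. Letting $m+n$ run through an approximate geometric progression, we get about $\log S$ non-zero linear forms, each much smaller than the one before. Their combinations with bounded integer coefficients are pairwise distinct, and a space of small dimension has no room for so many elements of bounded height.

It remains to bound the heights of the coordinates of $F_n^{[s]}(\alpha)$ in a basis of $\Phi_{\alpha,S}$. Here we keep two ideas of~\cite{FR}: a recurrence in $n$, and the use of the Andr\'e--Chudnovsky--Katz theorem at infinity to control its solutions. In~\cite{FR} the recurrence is solved by a discrete variation of constants, once for each value of $s$. We gather all values of $n$ and $s$ in one formal series in $1/z$ and $\log z$, and apply the ordinary variation of constants a single time.

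The treatment of partial fractions in Lemma~\ref{lem:pf} is the standard one of \cite{niki,BR,rivoal}, and the choice of $r$ comes from \cite{BR,rivoal}. Lemma~\ref{lem:coef} is close to an observation made in \cite[\S8]{FR} for non-negative coefficients. Lemma~\ref{lem:count} is an instance of the box principle, which is known to give short proofs of Nesterenko's criterion (see \cite{FR3}, after \cite{FZ}). All these lemmas are proved below. Besides the closure properties recalled above and the local theory of fuchsian equations, we quote only two results, both also used in \cite{FR,FR2}. They are Theorem~\ref{th:ack} and the prime number theorem, in the form
$$
d_n:={\rm lcm}(1,\dots,n)=e^{n+o(n)}.
$$

The paper is organized as follows. Examples are given in \S\ref{sec:ex}, and the counting argument in \S\ref{sec:count}. In \S\ref{sec:rec} we derive two recurrences from $L$ and prove the upper bound in \eqref{eq:main}. Heights are estimated in \S\ref{sec:height}, and the lower bound is proved in \S\ref{sec:proof}.

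\section{Examples}\label{sec:ex}

For $F(z)=1/(1-z)$ the only exponent at $\infty$ is $1$, and $\Phi_{\alpha,S}$ is spanned by $1,\Li_1(\alpha),\dots,\Li_S(\alpha)$. Thus Theorem~\ref{th:main} contains Theorem~\ref{th:polylog}, constant included. The same constant $1+\log2$ is obtained for $(1-6z+z^2)^{-1/2}$, for $\log(1-z)^2$ and for the generating series of the Ap\'ery numbers $\sum_j\binom kj^2\binom{k+j}j^2$. Indeed their exponents at $\infty$, listed in \cite[\S2]{FR}, are integers.

To prove Corollary~\ref{coro}, take for $F$ the series ${}_{p+1}F_p$ with the given parameters. It is not a polynomial, and it is annihilated by
$$
\theta\prod_{j=1}^p(\theta+b_j-1)-z\prod_{i=1}^{p+1}(\theta+a_i),\qquad\theta=z\frac d{dz}.
$$
Since $L$ is a right factor of this operator, its exponents at $\infty$ are among the $a_i$, so $q\le q'$. The proof of Lemma~\ref{lem:rec} below does not use minimality, and applies to the displayed operator with $\ell=\ell_0=1$. Hence $\Phi_{\alpha,S}$ lies in the span of $F_1^{[1]}(\alpha),\dots,F_1^{[S]}(\alpha)$ and $p+1$ other numbers. The corollary now follows from \eqref{eq:main}.

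\section{Linear independence by counting}\label{sec:count}

The next lemma takes the place of a linear independence criterion.

\begin{lem}\label{lem:count}
Let $V\subset\C$ be a $\K$-vector space of finite dimension $d$, with a given basis. Let $H\ge2$ be an integer and $B\ge1$. Suppose that $\tau_1,\dots,\tau_J$ are non-zero elements of $V$, that their coordinates lie in $\OK$ and have house at most $B$, and that $|\tau_{i+1}|\le|\tau_i|/H$ for $1\le i<J$. Then
$$
H^J\le(\kappa JHB)^{d[\K:\Q]},
$$
where $\kappa$ depends only on $\K$.
\end{lem}

\begin{proof}
Consider the $H^J$ sums $h_1\tau_1+\dots+h_J\tau_J$ with $h_i\in\{0,\dots,H-1\}$. If two tuples $(h_1,\dots,h_J)$ first differ at the index $i$, the distance between their sums is at least
$$
|\tau_i|\Big(1-(H-1)\sum_{k=1}^{J-i}H^{-k}\Big)=|\tau_i|\,H^{i-J}>0 .
$$
So the sums are pairwise distinct. Their coordinates are elements of $\OK$ of house at most $JHB$. Expanding in a $\Z$-basis of $\OK$, we see that there are at most $(\kappa JHB)^{[\K:\Q]}$ such elements.
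\end{proof}

\section{Linear recurrences associated with $L$}\label{sec:rec}

From now on $F$ and $\alpha$ are as in Theorem~\ref{th:main}. We put $u_k=A_k\alpha^k$, so that $U=\sum_k|u_k|$ is finite.

\subsection{Setting}

We shall use the following structure theorem; see \cite[p.~719]{andre}.

\begin{theo}[Andr\'e, Chudnovsky, Katz]\label{th:ack}
The minimal operator $L$ of a $G$-function is fuchsian, and its exponents at every point of $\mathbb P^1(\C)$ are rational. At $\infty$ it has a basis of solutions $y_1,\dots,y_\mu$, each of which is a finite sum of terms $z^{-\nu}(\log z)^tf(1/z)$, with $\nu\in\Q$, $t\in\Z_{\ge0}$ and $f$ a $G$-function.
\end{theo}

By Frobenius' method, a solution at $\infty$ involves only powers $z^{-\nu}$ with $\nu$ congruent modulo $\Z$ to an exponent. So we may take $\nu\in\frac1q\Z$ in this statement.

The operator $P_\mu^{-1}L$ is uniquely determined by $F$, hence fixed by ${\rm Gal}(\Qbar/\K)$. After dividing $L$ by a suitably normalized gcd of the $P_j$, we may therefore assume that $P_j\in\K[z]$. This changes neither $\mu$ nor the exponents, and does not increase $\ell$.

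Fuchs' conditions at $0$ and $\infty$ say that $z^{\mu-\omega-j}P_j$ is a polynomial of degree at most $\ell$. For $j=\mu$ the degree is exactly $\ell$. As $z^j(\frac d{dz})^j=\theta(\theta-1)\cdots(\theta-j+1)$, we get
\begin{equation}\label{eq:M}
M:=z^{\mu-\omega}L=\sum_{j=0}^\ell z^jQ_j(\theta),\qquad Q_j\in\K[X],\quad\deg Q_j\le\deg Q_\ell=\mu .
\end{equation}
Applying $M$ to $z^{-\nu}$ shows that the exponents at $\infty$ are the roots of $Q_\ell(-X)$.

\subsection{The recurrence for $A_k$}

\begin{lem}\label{lem:coef}
We have $\ell\ge1$. There is $\gamma>1$, depending only on $F$ and $\alpha$, such that any $\ell$ consecutive sufficiently large integers include an $m$ with $|u_m|\ge\gamma^{-m}$.
\end{lem}

\begin{proof}
The coefficient of $z^{k+\ell}$ in $MF$ is zero, that is,
$$
Q_\ell(k)A_k=-\sum_{i=1}^{\ell}Q_{\ell-i}(k+i)A_{k+i}.
$$
Since $F$ is not a polynomial, $\ell\ge1$. Put $N_k=\max(|u_k|,\dots,|u_{k+\ell-1}|)$. As $Q_\ell$ has the largest degree, there are $\gamma_0\ge1$ and $k_0$ such that $N_k\le\gamma_0N_{k+1}$ for $k\ge k_0$. We may choose $k_0$ with $N_{k_0}>0$. Then $N_k\ge(2\gamma_0)^{-k}$ for large $k$, and $\gamma=2\gamma_0$ is suitable.
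\end{proof}

\subsection{The recurrence for $F_n^{[s]}$ and the upper bound}

Negative values of $s$ allow us to write the recurrence of \cite[Lemma~3]{FR} in one line. Note that
\begin{equation}\label{eq:neg}
F_n^{[-t]}(z)=z^n(\theta+n)^tF(z)\qquad(t\ge0).
\end{equation}
Put $b_{j,i}(n)=Q_j^{(i)}(-n-j)/i!$. This is a polynomial in $n$, and it is zero if $i>\mu$. Let $\Psi_{\alpha,S}$ be the $\K$-span of the $\ell_0S+\mu$ numbers
$$
F_j^{[s]}(\alpha)\quad(1\le j\le\ell_0,\ 1\le s\le S),\qquad(\theta^tF)(\alpha)\quad(0\le t<\mu).
$$

\begin{lem}\label{lem:rec}
For $n\ge1$ and $s\in\Z$,
\begin{equation}\label{eq:rec}
\sum_{j=0}^\ell\sum_{i=0}^\mu b_{j,i}(n)F_{n+j}^{[s-i]}(z)=0 .
\end{equation}
Moreover $F_N^{[s]}(\alpha)\in\Psi_{\alpha,S}$ whenever $N\ge1$ and $1-\mu\le s\le S$. In particular $\dim_\K\Phi_{\alpha,S}\le\ell_0S+\mu$.
\end{lem}

\begin{proof}
Start from $0=z^nMF=\sum_{j,k}Q_j(k)A_kz^{k+n+j}$ and, for each $N\geq 1$, divide the coefficient of $z^N$ by $N^s$. Taylor's formula $Q_j(k)=\sum_ib_{j,i}(n)(k+n+j)^i$ turns the result into \eqref{eq:rec}.

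The second assertion holds for $s\le0$ by \eqref{eq:neg}, and for $s\ge1$, $N\le\ell_0$ by definition. Let $s\ge1$ and $N>\ell_0$, and use \eqref{eq:rec} with $n=N-\ell\ge1$. The coefficient of $F_N^{[s]}$ is $Q_\ell(-N)$, which is non-zero because $N>\ell_0$. Every other term $F_{N'}^{[s']}$ has $1-\mu\le s'\le s$ and $N'+s'<N+s$. We conclude by induction on $N+s$.
\end{proof}

\section{Arithmetic properties of $F_n^{[s]}(\alpha)$}\label{sec:height}

\subsection{Statement}

Put
$$
\xi_{j,s}=\alpha^{-j}F_j^{[s]}(\alpha)=\sum_{k=0}^\infty\frac{u_k}{(k+j)^s}.
$$

\begin{prop}\label{prop}
There is an integer $c_0\ge1$, depending only on $F$ and $\alpha$, with the following property. Let $S\ge1$ and fix a $\K$-basis of $\Phi_{\alpha,S}$. For every sufficiently large $n$ there is a positive integer $\Delta_n\le e^{c_0n}$ such that, for $1\le j\le n$ and $1\le s\le S$, each coordinate $x$ of $\xi_{j,s}$ has house at most $e^{c_0n}$ and satisfies
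$$
\Delta_n\,d_{qn+c_0}^{\,s}\,x\in\OK .
$$
\end{prop}

How large $n$ must be depends on $S$ and on the basis. The point is that $c_0$ does not.

\subsection{Proof of Proposition~\ref{prop}}

We work in the differential ring $\cN=\Qbar((z^{-1/q}))[\log z]$ of formal series in the monomials $z^{-\nu}(\log z)^t$, with $\nu\in\frac1q\Z$ bounded below and $t$ bounded. On $z^{-\nu}\Qbar[\log z]$ we have
\begin{equation}\label{eq:theta}
\theta=-\nu+D,\qquad\text{and}\qquad\theta^{-1}=-\sum_{k\ge1}\nu^{-k}D^{k-1}\quad\text{if }\nu\ne0,
\end{equation}
where $D$ is the derivative with respect to the symbol $\log z$. Let $\cG\subset\cN$ be the differential subring generated by $z^{\pm1/q}$, $\log z$ and the $G$-functions of $1/z$. By Theorem~\ref{th:ack} it contains $y_1,\dots,y_\mu$.

\medskip

\noindent{\bf Step 1:} A generating series.

Let $\lambda$ be one of the coordinate forms on $\Phi_{\alpha,S}$, extended to a $\K$-linear map $\Psi_{\alpha,S}\to\K$. Put $x_{n,s}=\lambda(F_n^{[s]}(\alpha))$ for $n\ge1$ and $1-\mu\le s\le S$, and
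$$
Y=\sum_{n\ge1}\sum_{s=1}^Sx_{n,s}\,z^{-n}\frac{(\log z)^{S-s}}{(S-s)!}\in\cN,\qquad g=MY .
$$
The monomials of $g$ have $\nu\in\Z$, $\nu>-\ell$ and $t<S$. For $n\ge1$ and $1\le s\le S$, by \eqref{eq:M} and \eqref{eq:theta}, the coefficient of $z^{-n}(\log z)^{S-s}/(S-s)!$ in $g$ is
$$
\sum_{j=0}^\ell\ \sum_{0\le i<s}b_{j,i}(n)\,x_{n+j,s-i}=-\sum_{j=0}^\ell\ \sum_{s\le i\le\mu}b_{j,i}(n)\,x_{n+j,s-i},
$$
where the equality comes from \eqref{eq:rec}. By \eqref{eq:neg}, the right-hand side is \emph{$\alpha^n$ times a polynomial in $n$} with coefficients in $\K$.

\medskip

\noindent{\bf Step 2:} Variation of constants.

Let $W\in\cG$ be the wronskian of $y_1,\dots,y_\mu$. Since $L$ is fuchsian,
$$
\frac{W'}W=-\frac{P_{\mu-1}}{P_\mu}=\sum_\zeta\frac{\sigma_\zeta}{z-\zeta}.
$$
Here $\zeta$ runs through the roots of $P_\mu$, and $\sigma_\zeta+\binom\mu2$ is the sum of the exponents at $\zeta$, so that $\sigma_\zeta\in\Q$. Thus $W$ is the product of a non-zero constant, a power of $z$ and $\prod_\zeta(1-\zeta/z)^{\sigma_\zeta}$. It is therefore a unit of $\cG$, and for the same reason so is $P_\mu$.

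We may then define $v_1,\dots,v_\mu\in\cN$ by the equations $Y^{(k)}=\sum_iv_iy_i^{(k)}$, $0\le k<\mu$. Differentiating them shows that $\sum_iv_i'y_i^{(k)}$ equals $0$ for $k<\mu-1$, and equals $LY/P_\mu=z^{\omega-\mu}g/P_\mu$ for $k=\mu-1$. By Cramer's rule,
\begin{equation}\label{eq:var}
Y=\sum_{i=1}^\mu y_iv_i,\qquad\theta v_i=\widetilde y_i\,g,
\end{equation}
where $\widetilde y_1,\dots,\widetilde y_\mu\in\cG$ depend only on $L$ and the $y_i$.

\medskip

\noindent{\bf Step 3:} Extraction of coefficients.

Fix an integer $h\ge0$, independent of $S$, such that the monomials of all $y_i$ and $\widetilde y_i$ have $\nu\ge-h$ and $t\le h$. The part of $v_i$ with $\nu=0$ is a fixed polynomial in $\log z$. The other parts are obtained from $\widetilde y_ig$ by \eqref{eq:theta}, and have $\nu>-h-\ell$.

Let $n$ be large, $1\le j\le n$ and $1\le s\le S$. A monomial of $v_i$ contributes to the coefficient of $z^{-j}(\log z)^{S-s}$ in $Y$ only if $\nu\le n+h$ and $t\ge S-s-h$. As $\widetilde y_ig$ has degree at most $S-1+h$ in $\log z$, only the terms of \eqref{eq:theta} with $k\le s+2h$ matter. By \eqref{eq:var}, the coordinate $\lambda(\xi_{j,s})=\alpha^{-j}x_{j,s}$ is therefore a sum of $O(n^2)$ terms of the form
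$$
\alpha^{-j}\beta_0\beta_1\qquad\text{or}\qquad\alpha^{-j}\beta_0\beta_1\beta_2\beta_3\,\nu^{-k},
$$
where the implied constant may depend on $S$, and:
\begin{itemize}
\item $\nu\in\frac1q\Z$, $0<|\nu|\le n+h$ and $1\le k\le s+2h$;
\item $\beta_0$ lies in a finite set of algebraic numbers independent of $j$ and $n$;
\item $\beta_1,\beta_2,\beta_3$ are coefficients in $y_i,\widetilde y_i,g$ respectively, of monomials $z^{-\nu'}(\log z)^t$ with $\nu'\le2n$.
\end{itemize}

The series $y_i$ and $\widetilde y_i$ lie in $\cG$ and do not depend on $S$. The coefficients of $g$, apart from finitely many, are described in Step~1. So there is $c_1>0$, depending only on $F$ and $\alpha$, such that for large $n$ all the numbers $\alpha^{-j},\beta_0,\dots,\beta_3$ have house at most $e^{c_1n}$ and a common denominator $\Delta_n'\le e^{c_1n}$. This holds simultaneously for the finitely many forms $\lambda$.

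Finally $|\nu^{-k}|\le q^{S+2h}$ and $d_{q(n+h)}^{\,s+2h}\,\nu^{-k}\in\Z$. The proposition follows with $\Delta_n=(\Delta_n')^5d_{q(n+h)}^{\,2h}$ and any integer $c_0>5c_1+2qh$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

The upper bound is part of Lemma~\ref{lem:rec}. For the lower bound, fix a real number $\rho\in(1,2]$ and put $r=\lfloor S/(\log S)^2\rfloor$. Since $r\log S=o(S)$, every large $S$ satisfies
\begin{equation}\label{eq:S}
r\ge2,\qquad S\ge\max(\gamma,3er),\qquad S^{3r}<\rho^S,
\end{equation}
with $\gamma$ as in Lemma~\ref{lem:coef}. We fix such an $S$ and a basis of $\Phi_{\alpha,S}$. The integer $n$ will tend to infinity, and error factors will be measured by powers of
$$
E=S^{rn}.
$$

\subsection{The linear forms}

Put
$$
w(X)=\frac{n!}{(X+1)\cdots(X+n)},\qquad\Pi(X)=\frac1{n!^{2r}}\prod_{i=1}^{rn}(X^2-i^2).
$$
Note that $\Pi(0)$ is a non-zero integer. For an integer $m$ with $0\le m\le(r-1)n$, define
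$$
\cR_m(X)=\Pi(X-m)\,w(X)^S,\qquad T_m=\sum_{k=0}^\infty\cR_m(k)\,u_k .
$$
As $2r<S$, the rational function $\cR_m$ vanishes at infinity. Its partial fraction expansion gives
\begin{equation}\label{eq:pf}
\cR_m(X)=\sum_{j=1}^n\sum_{s=1}^S\frac{c_{j,s}}{(X+j)^s},\qquad T_m=\sum_{j=1}^n\sum_{s=1}^Sc_{j,s}\,\xi_{j,s}\in\Phi_{\alpha,S}.
\end{equation}

\subsection{Bounds for the coefficients}

\begin{lem}\label{lem:pf}
We have $d_n^{S-s}c_{j,s}\in\Z$ and $|c_{j,s}|\le(n2^n)^SE^2$.
\end{lem}

\begin{proof}
We start from
\begin{equation}\label{eq:w}
w(X)=\sum_{j=1}^n(-1)^{j-1}\binom nj\frac j{X+j}.
\end{equation}
The polynomial $\Pi(X-m)$ is a product of $2r$ polynomials $\binom{X+b}n$ with $b\in\Z$. So $\cR_m$ is a product of $S$ factors, each equal to $w(X)$ or to some $\binom{X+b}nw(X)$. By \eqref{eq:w} every factor has integer residues, and its value at infinity is $0$ or $1$. Hence $d_n^S\cR_m\in\Z[Z_1,\dots,Z_n]$, where $Z_j=d_n/(X+j)$. For $i\ne j$ we have
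$$
Z_iZ_j=\frac{d_n}{j-i}(Z_i-Z_j),
$$
so this ring is spanned over $\Z$ by $1$ and the powers $Z_j^s$. This proves the first assertion.

On the circle $|X+j|=\frac12$, \eqref{eq:w} gives $|w(X)|\le n2^n$. On the same circle $|X-m\pm i|\le3rn$ for $1\le i\le rn$. As $n!\ge(n/e)^n$, we get $|\Pi(X-m)|\le(3er)^{2rn}\le E^2$. The second assertion follows by integrating $\cR_m(X)(X+j)^{s-1}$ over this circle.
\end{proof}

\subsection{Estimate of the linear forms}

For integers $k\ge m\ge0$ we have
\begin{equation}\label{eq:decay}
\frac{w(k)}{w(m)}=\prod_{j=1}^n\frac{m+j}{k+j}\le\Big(\frac{m+n}{k+n}\Big)^n .
\end{equation}
The next lemma replaces the asymptotic analysis of \cite[\S7]{FR}.

\begin{lem}\label{lem:dom}
For $0\le m\le(r-1)n$,
$$
\big|T_m-\Pi(0)\,u_m\,w(m)^S\big|\le U\,2^{-Sn}E^2\,w(m)^S .
$$
\end{lem}

\begin{proof}
If $0\le k\le m+rn$ and $k\ne m$, then $0<|k-m|\le rn$, so $\cR_m(k)=0$. Now let $k>m+rn$. Then
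$$
0<\Pi(k-m)\le\Big(\frac{k^n}{n!}\Big)^{2r}\le w(k)^{-2r}.
$$
Also $k+n\ge2(m+n)$, so $w(k)\le2^{-n}w(m)$ by \eqref{eq:decay}. Since $1/w(m)=\binom{m+n}n\le(er)^n$, we obtain
$$
0<\cR_m(k)\le\big(2^{-n}w(m)\big)^{S-2r}\le2^{-Sn}(2er)^{2rn}w(m)^S\le2^{-Sn}E^2w(m)^S .
$$
Multiply by $|u_k|$ and sum over $k>m+rn$.
\end{proof}

\subsection{End of the proof}

Put $J=\lfloor\log r/\log\rho\rfloor\geq 1$ and let $n\to+\infty$. For $1\le i\le J$, Lemma~\ref{lem:coef} provides an integer $m_i$ such that
$$
\rho^in-\ell<m_i+n\le\rho^in,\qquad|u_{m_i}|\ge\gamma^{-m_i}.
$$
For large $n$ we have $0\le m_1<\dots<m_J\le(r-1)n$. By \eqref{eq:S}, $|u_{m_i}|\ge1/E$ and $2^{-Sn}E^3\to0$. As $|\Pi(0)|\ge1$, Lemma~\ref{lem:dom} gives
$$
T_{m_i}=\big(1+o(1)\big)\,\Pi(0)\,u_{m_i}\,w(m_i)^S\ne0 .
$$
For $i<J$ we have $u_{m_{i+1}}\to0$, so \eqref{eq:decay} yields
$$
\Big|\frac{T_{m_{i+1}}}{T_{m_i}}\Big|\le o(E)\Big(\frac{\rho^in}{\rho^{i+1}n-\ell}\Big)^{Sn}=o\big(E\rho^{-Sn}\big).
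$$
For large $n$ this ratio is therefore at most $1/H$, where $H=\lfloor\rho^{Sn}/E\rfloor$. By \eqref{eq:S}, $H$ tends to infinity.

Put $\tau_i=\Delta_nd_{qn+c_0}^{\,S}T_{m_i}$. By \eqref{eq:pf} with $m=m_i$,
$$
\tau_i=\sum_{j=1}^n\sum_{s=1}^S\big(d_{qn+c_0}^{\,S-s}\,c_{j,s}\big)\big(\Delta_n\,d_{qn+c_0}^{\,s}\,\xi_{j,s}\big).
$$
By Lemma~\ref{lem:pf} and Proposition~\ref{prop}, the coordinates of $\tau_i$ lie in $\OK$ and have house at most
$$
B=nS\,e^{2c_0n}\,d_{qn+c_0}^{\,S}\,(n2^n)^SE^2 .
$$
Thus Lemma~\ref{lem:count} applies to $\tau_1,\dots,\tau_J$. Take logarithms in its conclusion, divide by $Sn$ and let $n\to+\infty$. We get
$$
J\Big(\log\rho-\frac{r\log S}S\Big)\le[\K:\Q]\,\dim_\K\Phi_{\alpha,S}\cdot\Big(q+\log2+\log\rho+\frac{r\log S+2c_0}S\Big).
$$
This holds for all large $S$, and $c_0$ does not depend on $S$. As $S\to+\infty$ we have $r\log S=o(S)$ and $J\log\rho\sim\log S$. Hence
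$$
\liminf_{S\to+\infty}\frac{\dim_\K\Phi_{\alpha,S}}{\log S}\ge\frac1{[\K:\Q]\,(q+\log2+\log\rho)} .
$$
Letting $\rho\to1$ completes the proof of Theorem~\ref{th:main}. \qed

\bigskip

\noindent{\em Key words and phrases.} $G$-functions, linear independence, box principle, variation of constants.

\medskip

\noindent{\em 2020 Mathematics Subject Classification.} Primary 11J72; Secondary 11J91, 34M35.

\end{document}
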